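\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Matrix Valued Macdonald Polynomials]{Matrix Valued Macdonald Polynomials\\ related to $(\SU(n)\times\SU(n),\diag)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
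For all $n\ge2$, $k\ge1$ and $0<q,t<1$ we construct matrix-valued analogues of the Macdonald polynomials of type $A_{n-1}$, of size $\binom{n+k-1}{k}$. They deform the spherical functions of $(\SU(n)\times\SU(n),\diag)$ of type $S^k(\bbC^n)$. We obtain explicit formulas for the weight, its determinant, the norms, the recurrence relations and the difference operators, and we prove a duality theorem. The weight is irreducible for $n\geq3$. For $n=2$ it splits into exactly two blocks, and we expand its entries in continuous $q$-ultraspherical polynomials with positive product coefficients. The limit $q\to1$ gives matrix-valued Jack polynomials for every positive value of the parameter.
\end{abstract}
\maketitle

\section{Introduction}

The characters of $\SU(2)$ are Chebyshev polynomials. This family can be enlarged in three ways: by raising the rank, by making the root multiplicity a continuous parameter, and by quantizing. The three extensions meet in the Macdonald polynomials \cite{Mac}.

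A matrix-valued version of the Chebyshev polynomials was found by Koelink, van Pruijssen and Rom\'an \cite{KvPR1}, who built on Koornwinder's study \cite{Koo} of the spherical functions of $(\SU(2)\times\SU(2),\diag)$. Their central result \cite[Thm.~5.4]{KvPR1} is an explicit expression for the weight, in Chebyshev polynomials with positive coefficients. From it they deduce that the weight splits into two blocks, and they construct differential operators. Their conjecture on the determinant of the weight was proved in \cite{KvPR2}.

Each of the three extensions has since been studied in the matrix-valued setting. In rank one, Koelink, de los R\'ios and Rom\'an \cite{KRR} introduce the continuous parameter. Aldenhoven, Koelink and Rom\'an \cite{AKR} treat the quantum group in rank one, and they expect a continuous $q$-ultraspherical family to exist. The pair $(\SU(n)\times\SU(n),\diag)$ with the type $S^k(\bbC^n)$ is the subject of \cite{KvPR3}. There the weight is calculated, and shown to be irreducible for $n\ge3$, when $k=1$. For general $k$ the functions that determine the weight are found up to triangular matrices. The extensions to general parameters and to the quantum setting are raised in \cite[\S1.3]{KvPR3}. Meereboer and Schl\"osser \cite{MS} give a general construction for quantum symmetric pairs, in which the multiplicity is dictated by the pair. Free parameters are available for the intermediate Jacobi and Macdonald polynomials \cite{vP}, \cite{Sch}. These correspond to cases in which the Weyl group permutes the components transitively, which for $S^k(\bbC^n)$ means $k\le1$.

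In this paper we carry out the three extensions simultaneously, for all $n\ge2$, $k\ge1$ and $0<q,t<1$, with no genericity assumption. We construct the analogues of the spherical functions and prove a duality, recurrence relations with product coefficients and a product formula for the norms (Theorem \ref{thm:main}). The functions of degree zero are generated by one $k\times k$ determinant (Theorem \ref{thm:bottom}), and this makes the weight explicit (Theorem \ref{thm:orth}). We evaluate the determinant of the weight (Theorem \ref{thm:det}) and decide its reducibility completely (Theorem \ref{thm:irr}). As far as we know, irreducibility for $n\ge3$ and $k\geq2$ is new even in the group case. For $n=2$, Theorem \ref{thm:expansion} is a two-parameter extension of \cite[Thm.~5.4]{KvPR1}.

We leave one question open, namely whether the entries of the weight have nonnegative expansions in Macdonald polynomials when $n\ge3$. Proposition \ref{prop:LR} shows that, up to explicit positive factors, every Littlewood--Richardson coefficient of the Macdonald polynomials occurs in these expansions. So a positive answer would imply a weak form of Stanley's conjecture \cite{Sta}, which to our knowledge is unsolved.

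No group is available for general $(q,t)$, and we work with symmetric functions of two sets of variables $x$ and $y=q^\alpha x$. Several ideas are borrowed. Operators of the shape \eqref{eq:D} are known as transfer matrices made of Hasegawa's $L$-operators \cite{Has}, \cite{MY}. For $n=2$ they resemble the genus two operators of \cite{AS}, whose duality is studied in \cite{DFK}. The relation between difference equations on a lattice, recurrence relations and norms goes back to Koornwinder and Macdonald \cite[VI.6]{Mac} and Cherednik \cite{Che}. The function \eqref{eq:G} is related to the weight functions of Tarasov and Varchenko \cite{TV}, for which determinants like the one in Proposition \ref{prop:free} are known.

The paper is organized as follows. Section \ref{sec:algebra} introduces the function space and Section \ref{sec:operators} the difference operators. In Section \ref{sec:recurrence} we construct the spherical functions from their recurrence relation. Section \ref{sec:mvop} passes to matrix-valued polynomials, and Section \ref{sec:weight} studies the weight. Section \ref{sec:limit} treats the limit $q\to1$ and the group case, and Section \ref{sec:examples} gives examples. Two calculations are deferred to the appendices.

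\section{Vector-Valued Functions of Type $k$}\label{sec:algebra}

Fix $n\ge2$, $k\ge1$ and $0<q,t<1$. Let $\eps_1,\dots,\eps_n$ be the standard basis of $\bbZ^n$. Put $\eps_I=\sum_{i\in I}\eps_i$, $x_I=\prod_{i\in I}x_i$, $q^\gamma x=(q^{\gamma_i}x_i)_i$, $\delta=(n-1,\dots,0)$ and $a_\delta(x)=\prod_{i<j}(x_i-x_j)$. Let $P^+$ be the set of weakly decreasing vectors in $\bbZ^n$, and write $\gamma\le\mu$ if $\mu-\gamma\in\sum_i\bbN(\eps_i-\eps_{i+1})$. Let $\Lambda=\bbC[e_1,\dots,e_{n-1},e_n^{\pm1}]$ be the ring of symmetric Laurent polynomials. For $f\in\Lambda$, let $\bar f\in\Lambda$ be the element that is complex conjugate to $f$ on the unit torus $\bbT^n$.

We recall what we need from \cite[Ch.~VI]{Mac}. Let $d\Delta$ be the probability measure on $\bbT^n$ with density proportional to $\Delta(x)=\prod_{i\ne j}(x_i/x_j;q)_\infty/(tx_i/x_j;q)_\infty$. The monic Macdonald polynomials $P_\mu=P_\mu(x;q,t)$, $\mu\in P^+$, form an orthogonal basis of $\Lambda$ for $d\Delta$. Put
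\[
p_\mu=\frac{P_\mu}{P_\mu(t^\delta)},\qquad A_I(x)=t^{\binom{|I|}2}\prod_{i\in I,\,l\notin I}\frac{tx_i-x_l}{x_i-x_l}.
\]
Then
\begin{align}
\sum_{|I|=r}A_I(x)P_\mu(q^{\eps_I}x)&=e_r(q^\mu t^\delta)P_\mu(x),\label{eq:macD}\\
e_r\,p_\mu&=\sum_{|I|=r}A_I(q^\mu t^\delta)\,p_{\mu+\eps_I},\label{eq:pieri}
\end{align}
where $A_I(q^\mu t^\delta)\neq0$ exactly when $\mu+\eps_I\in P^+$. For a partition $\mu$,
\begin{equation}\label{eq:norm}
\begin{split}
P_\mu(t^\delta)&=\prod_{(i,j)\in\mu}t^{i-1}\frac{1-q^{j-1}t^{n-i+1}}{1-q^{\mu_i-j}t^{\mu_j'-i+1}},\\
\|P_\mu\|^2&=\prod_{i<j}\frac{(t^{j-i+1};q)_{\mu_i-\mu_j}(qt^{j-i-1};q)_{\mu_i-\mu_j}}{(t^{j-i};q)_{\mu_i-\mu_j}(qt^{j-i};q)_{\mu_i-\mu_j}}.
\end{split}
\end{equation}
We also use the dual Cauchy identity $\prod_{i,a}(1+x_iz_a)=\sum_\eta P_\eta(x;q,t)P_{\eta'}(z;t,q)$, and the polynomial $g_k=\frac{(t;q)_k}{(q;q)_k}P_{k\eps_1}$, for which $g_k(t^\delta)=(t^n;q)_k/(q;q)_k$.

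Let $\cI=\{\alpha\in\bbN^n:|\alpha|=k\}$, the set of weights of $S^k(\bbC^n)$, and let $N=|\cI|=\binom{n+k-1}k$. Put
\[
H_\alpha(x)=\frac{a_\delta(q^\alpha x)}{a_\delta(x)}\prod_{i,j=1}^n\frac{(tx_i/x_j;q)_{\alpha_i}}{(qx_i/x_j;q)_{\alpha_i}}.
\]
Noumi and Sano \cite[\S5]{NS} prove that
\begin{equation}\label{eq:NS}
\sum_{\alpha\in\cI}H_\alpha(x)P_\mu(q^\alpha x)=g_k(q^\mu t^\delta)P_\mu(x).
\end{equation}

\begin{definition}
For $F(x,y)\in\Lambda\otimes\Lambda$ put $F_\alpha(x)=F(x,q^\alpha x)$. Let $\cA$ be the algebra of all vectors $(F_\alpha)_{\alpha\in\cI}$ obtained in this way. Let $F\mapsto F^*$ be the antilinear involution of $\cA$ induced by the substitution $(x,y)\mapsto(1/y,1/x)$.
\end{definition}

We denote elements of $\cA$ by their representatives, so that $f(x)^*=\bar f(y)$. For $\alpha\in\cI$ let $w$ be the list of the $k$ quantities $q^jx_i$ with $0\le j<\alpha_i$. For $r\ne0$ we have $(1-q^r)\sum_aw_a^r=\sum_i(x_i^r-y_i^r)$. Hence $\cA$ contains all symmetric polynomials in $w$ and in $1/w$. In particular $\tau=w_1\cdots w_k$ is a unit of $\cA$, and
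\begin{equation}\label{eq:tau}
\tau_\alpha=q^{\sum_i\binom{\alpha_i}2}x^\alpha,\qquad \tau^*=q^{-k}\tau^{-1}.
\end{equation}

\begin{prop}\label{prop:free}
The $N$ elements $\prod_{r<n}e_r(y)^{\gamma_r}$, with $\gamma\in\bbN^{n-1}$ and $|\gamma|\le k$, form a basis of $\cA$ over the symmetric Laurent polynomials in $x$.
\end{prop}

\begin{proof}
Let $i<j$, and let $\alpha\neq\alpha'$ in $\cI$ differ only in the positions $i,j$. On the hyperplane $x_j=q^{\alpha_i-\alpha'_j}x_i$ the points $q^\alpha x$ and $q^{\alpha'}x$ differ by a transposition. So $F_\alpha=F_{\alpha'}$ there, for all $F\in\cA$. The pairs $\{\alpha,\alpha'\}$ that give the same hyperplane are disjoint. Hence the determinant of any $N$ elements of $\cA$ is divisible by the product $\Pi$ of the linear forms $x_j-q^{\alpha_i-\alpha_j'}x_i$ over all pairs. For each $i<j$ there are $K=\sum_\alpha\alpha_i=\binom{n+k-1}n$ pairs, so $\deg\Pi=K\binom n2$.

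The determinant of the proposed basis is a polynomial of the same degree. Its coefficient of $x^{K\delta}$ is $\det(z(\alpha)^\gamma)_{\alpha,\gamma}$, where $z_r(\alpha)=q^{\alpha_1+\dots+\alpha_r}$. For $\beta\in\cI$ the polynomial $\prod_{r=1}^n\prod_{j=0}^{\beta_r-1}(z_r-q^jz_{r-1})$, with $z_0=1$ and $z_n=q^k$, has degree at most $k$, and it is nonzero at $z(\alpha)$ exactly when $\alpha=\beta$. Therefore $\det(z(\alpha)^\gamma)\ne0$, and the determinant of the proposed basis is a nonzero constant times $\Pi$. By Cramer's rule every $F\in\cA$ has a unique expansion with Laurent polynomial coefficients. Since elements of $\cA$ are invariant under simultaneous permutations of $x$ and $\alpha$, the coefficients are symmetric.
\end{proof}

Call $\gamma$ an \emph{exponent} of $F$ if $x^\gamma$ occurs in some $F_\alpha$. The set of exponents is $S_n$-stable. For $\mu\in P^+$ let $\cA_{\le\mu}$ consist of the $F$ whose exponents are all $\le\mu$. The \emph{leading coefficient} of such an $F$ is the vector in $\bbC^{\cI}$ of coefficients of $x^\mu$, and $\cA_{<\mu}$ is the subspace on which it vanishes. Our functions will be labelled by
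\[
\cS=\{(\mu,\lambda)\in P^+\times P^+:\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\lambda_n\ge\mu_n,\ |\lambda|-|\mu|=k\}.
\]

\begin{cor}\label{cor:filt}
For $\kappa\in P^+$, $0\le\gamma_r\le\kappa_r-\kappa_{r+1}$ and $|\gamma|\le k$ put
\[
M_{\kappa,\gamma}=e_n(x)^{\kappa_n}\prod_{r<n}e_r(x)^{\kappa_r-\kappa_{r+1}-\gamma_r}e_r(y)^{\gamma_r}.
\]
Those with $\kappa\le\mu$, respectively $\kappa<\mu$, form a basis of $\cA_{\le\mu}$, respectively $\cA_{<\mu}$. The dimension of $\cA_{\le\mu}/\cA_{<\mu}$ is the number of elements of $\cS$ with first entry $\mu$. It is also the number with second entry $\mu$.
\end{cor}

\begin{proof}
The $M_{\kappa,\gamma}$ form a basis of $\cA$ by Proposition \ref{prop:free}. We have $M_{\kappa,\gamma}\in\cA_{\le\kappa}$, and the leading coefficients $(z(\alpha)^\gamma)_\alpha$ are linearly independent. So every maximal $\kappa$ in the expansion of $F$ is an exponent of $F$, which gives the bases. For the counts put $\gamma_r=\lambda_{r+1}-\mu_{r+1}$ for $(\mu,\lambda)\in\cS$, and $\gamma_r=\mu_r-\kappa_r$ for $(\kappa,\mu)\in\cS$.
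\end{proof}

Define
\begin{equation}\label{eq:tr}
\tr F=\frac1{g_k(t^\delta)}\sum_{\alpha\in\cI}H_\alpha F_\alpha,\qquad\langle F,G\rangle=\int\tr(FG^*)\,d\Delta.
\end{equation}
By \eqref{eq:NS}, $\tr$ maps $\cA$ to $\Lambda$ and $\tr1=1$.

\begin{prop}
The pairing $\langle\cdot,\cdot\rangle$ is a positive definite Hermitian form on $\cA$.
\end{prop}

\begin{proof}
Writing the finite products in $H_\alpha$ as quotients of infinite ones gives
\begin{equation}\label{eq:Omega}
H_\alpha(x)\Delta(x)=\frac{(t;q)^n_\infty}{(q;q)^n_\infty}\,\Omega(x,q^\alpha x),\quad
\Omega(x,y)=a_\delta(1/x)\,a_\delta(y)\prod_{i,j}\frac{(qy_j/x_i;q)_\infty}{(ty_j/x_i;q)_\infty}.
\end{equation}
With $y=q^\alpha x$, this is holomorphic near the logarithmically convex region where all $|y_j/x_i|\le1$. So the contour for the term $\alpha$ can be moved from $\bbT^n$ to $\bbT_\alpha=\{x:|x_i|=q^{-\alpha_i/2}\}$. On $\bbT_\alpha$ we have $1/x_i=\overline{y_i}$. Thus $(G^*)_\alpha$ is the complex conjugate of $G_\alpha$ there, and $\Omega>0$ almost everywhere.
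\end{proof}

By \eqref{eq:tau}, multiplication by $q^{k/2}\tau$ is unitary.

\section{Difference Operators}\label{sec:operators}

For subsets $I,J\subset\{1,\dots,n\}$ of the same size $r$ put
\begin{equation}\label{eq:A}
A_{IJ}(x,y)=t^{\binom r2}\,\frac{\prod_{i\in I,\,l\notin J}(x_i-y_l)}{\prod_{i\in I,\,l\notin I}(x_i-x_l)}\,
\frac{\prod_{j\in J,\,l\notin I}(ty_j-x_l)}{\prod_{j\in J,\,l\notin J}(y_j-y_l)},
\end{equation}
and for $1\le r\le n$ define
\begin{equation}\label{eq:D}
\begin{split}
(D_rF)(x,y)&=\sum_{|I|=|J|=r}A_{IJ}(x,y)\,F(q^{\eps_I}x,q^{\eps_J}y),\\
(E_rF)(x,y)&=\sum_{|I|=|J|=r}\frac{y_J}{x_I}A_{IJ}(x,y)\,F(q^{\eps_I}x,q^{\eps_J}y).
\end{split}
\end{equation}

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item The operators $D_r$ and $E_r$ act on $\cA$, and $E_r=\tau^{-1}D_r\tau$.
\item $\sum_JA_{IJ}(x,y)=A_I(x)$ and $\sum_IA_{IJ}(x,y)=A_J(y)$.
\item Both operators preserve $\cA_{\le\mu}$. On leading coefficients $D_r$ acts as the scalar $e_r(q^\mu t^\delta)$, and $E_r$ acts by a matrix that is triangular for the order $\le$ on $\cI$, with diagonal entries $e_r(q^{\mu+\alpha}t^\delta)$.
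\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $F\in\Lambda\otimes\Lambda$, the product $a_\delta(x)a_\delta(y)D_rF$ is a Laurent polynomial, antisymmetric in $x$ and in $y$. So $D_rF\in\Lambda\otimes\Lambda$, and likewise for $E_r$. We have
\[
(D_rF)_\alpha(x)=\sum_{I,J}A_{IJ}(x,q^\alpha x)F_{\alpha+\eps_J-\eps_I}(q^{\eps_I}x).
\]
If $\alpha+\eps_J-\eps_I\notin\cI$, then $\alpha_i=0$ for some $i\in I\setminus J$, and the factor $x_i-y_i$ kills the term. So the operators descend to $\cA$. The remaining shifts multiply $\tau$ by $y_J/x_I$.

(2) The symmetric polynomials $f(u_1,\dots,u_r)$ of degree at most $n-r$ in each variable form a space of dimension $\binom nr$. They satisfy the interpolation formula of \cite{CL},
\[
f(u)=\sum_{|J|=r}f\bigl((y_j)_{j\in J}\bigr)\frac{\prod_a\prod_{l\notin J}(u_a-y_l)}{\prod_{j\in J,\,l\notin J}(y_j-y_l)},
\]
because the fractions are dual to the $\binom nr$ evaluations. For the first identity take $f=\prod_a\prod_{l\notin I}(tu_a-x_l)$ and $u=(x_i)_{i\in I}$. For the second use the nodes $x$, with $f=\prod_a\prod_{l\notin J}(u_a-y_l)$ and $u=(ty_j)_{j\in J}$.

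(3) Expand $A_{IJ}(x,q^\alpha x)$ in the variables $\xi_s=x_{s+1}/x_s$. A nonzero linear factor with indices $i,l$ is $x_{\min(i,l)}$ times an invertible power series. Put $d_s=|J\cap(s,n]|-|I\cap(s,n]|$. Counting the factors with both indices larger than $s$ shows that $A_{IJ}$ is $\prod_s\xi_s^{d_s^2}$ times a power series. For $A_{IJ}y_J/x_I$ the exponents are $d_s^2+d_s\ge0$. So both operators preserve $\cA_{\le\mu}$. A constant term can occur in $D_r$ only if $I=J$. It can occur in $E_r$ only if all $d_s\in\{0,-1\}$, and then $\eps_J\ge\eps_I$. The constant term of $A_{II}$ is $\prod_{i\in I}t^{n-i}$, and $y_I/x_I=\prod_{i\in I}q^{\alpha_i}$.
\end{proof}

\begin{prop}\label{prop:sym}
With $x'=q^{\eps_I}x$ and $y'=q^{\eps_J}y$ we have
\begin{equation}\label{eq:balance}
\begin{split}
\Omega(x,y)A_{IJ}(x,y)&=\Omega(x',y')A_{JI}(1/y',1/x')\\
&=t^{\binom r2-\binom{n-r}2}\,\Omega(x',y')A_{I^cJ^c}(x',y').
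\end{split}
\end{equation}
The operators $D_r$ and $E_r$ are symmetric with respect to $\langle\cdot,\cdot\rangle$.
\end{prop}

The proof is given in Appendix \ref{app:sym}. Let $\cA_\mu$ be the orthogonal complement of $\cA_{<\mu}$ in $\cA_{\le\mu}$.

\begin{cor}\label{cor:comm}
\begin{enumerate}
\item $\cA=\bigoplus_\mu\cA_\mu$ is an orthogonal decomposition, and $\cA_\mu$ is the joint eigenspace of the $D_r$ for the eigenvalues $e_r(q^\mu t^\delta)$.
\item There is an algebra homomorphism $\pi:\cA\to\mathrm{End}(\cA)$ with $\pi(e_r(x))=D_r$ and $\pi(e_r(y))=E_r$.
\item $P_\mu(x),P_\mu(y)\in\cA_\mu$, $\tau\in\cA_{k\eps_1}$ and $\tau^{-1}\in\cA_{-k\eps_n}$. Moreover $\tr\cA_\mu\subset\bbC P_\mu$.
\end{enumerate}
\end{cor}

\begin{proof}
By symmetry $D_r$ and $E_r$ preserve $\cA_\mu$, and $D_r$ acts on it by the scalar of Lemma \ref{lem:ops}(3). These scalars determine $\mu$, because the sequence $q^\mu t^\delta$ is strictly increasing. This proves (1).

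It follows that the $D_r$ commute with each other and with the $E_s$. The $E_s$ commute with each other by Lemma \ref{lem:ops}(1), and $D_n$, $E_n$ are invertible. So $\pi$ is defined on $\Lambda\otimes\Lambda$. The operators are simultaneously diagonalizable, and by Lemma \ref{lem:ops}(3) every eigenvalue of $\pi(F)$ has the form $F_\alpha(q^\mu t^\delta)$. Hence $\pi(F)=0$ if all $F_\alpha$ vanish. This proves (2).

The claims on $P_\mu$ follow from Lemma \ref{lem:ops}(2) and \eqref{eq:macD}. The $E_r$ preserve $\cA_0=\bbC1$, so $\tau$ is a joint eigenfunction of the $D_r$, and its highest exponent is $k\eps_1$. The involution preserves orthogonality and negates exponents. So it maps $\cA_\mu$ to $\cA_{(-\mu_n,\dots,-\mu_1)}$, which gives the claim on $\tau^{-1}$. Finally, for $F\in\cA_\mu$ and $\kappa\ne\mu$ we have $\int\bar P_\kappa\tr F\,d\Delta=\langle F,P_\kappa(y)\rangle=0$.
\end{proof}

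\section{Recurrence Relation for the Spherical Functions}\label{sec:recurrence}

From now on $\sigma=(\mu,\lambda)$ denotes an element of $\cS$. We write $F(\sigma)$ for the value of $F$ at $(x,y)=(q^\mu t^\delta,q^\lambda t^\delta)$. Let $o=(0,k\eps_1)$, the only element with $\mu=0$, and put
\begin{equation}\label{eq:h}
\theta_\sigma=\frac{\tau(\sigma)}{\tau(o)},\qquad h_\sigma=\frac{g_k(t^\delta)\,\|p_\mu\|^2}{H_{\lambda-\mu}(q^\mu t^\delta)}.
\end{equation}
By \eqref{eq:norm}, $h_\sigma$ is an explicit product.

\begin{lemma}\label{lem:lattice}
We have $A_{IJ}(\sigma)\ne0$ if and only if $\sigma+(\eps_I,\eps_J)\in\cS$. Moreover $0<h_\sigma<\infty$, $h_o=1$, and for $F\in\cA$ and $\mu\in P^+$,
\begin{equation}\label{eq:sum}
(\tr F)(q^\mu t^\delta)=\|p_\mu\|^2\sum_{\lambda:\ \sigma=(\mu,\lambda)\in\cS}F(\sigma)/h_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
At $\sigma$ we have $y_i\le x_i\le ty_{i+1}<y_{i+1}$. So the only factors of \eqref{eq:A} that can vanish are $x_i-y_i$ with $i\in I\setminus J$, and $ty_{i+1}-x_i$ with $i+1\in J$, $i\notin I$. They vanish exactly when the shift violates the corresponding interlacing inequality.

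Let $\beta=\lambda-\mu$. In $H_\beta(x)$, the linear factors of $(tx_i/x_j;q)_{\beta_i}$ and of $(qx_i/x_j;q)_{\beta_i}$ are all positive if $j\ge i$ and all negative if $j<i$. Hence $0<H_\beta(x)<\infty$.

Suppose that $\log t/\log q$ is irrational. Then all $H_\alpha$ are regular at $q^\mu t^\delta$. If $(\mu,\mu+\alpha)\notin\cS$, then $\alpha_i>\mu_{i-1}-\mu_i$ for some $i$, and $(tx_i/x_{i-1};q)_{\alpha_i}=0$. This gives \eqref{eq:sum}. Since $\sum_\alpha H_\alpha F_\alpha$ is a Laurent polynomial that depends polynomially on $t$, \eqref{eq:sum} holds for all $t$ by continuity. Taking $F=1$ and $\mu=0$ gives $h_o=1$.
\end{proof}

By Lemma \ref{lem:lattice} the operators \eqref{eq:D} restrict to $\cS$. So for $F\in\cA$ there is a matrix $\pi(F)_{\sigma\rho}$, with finitely many nonzero entries in each row and column, such that
\[
(\pi(F)G)(\sigma)=\sum_{\rho\in\cS}\pi(F)_{\sigma\rho}\,G(\rho),\qquad G\in\cA.
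\]
It is unique, because the algebra $\cA$ separates the points of $\cS$. Hence it is multiplicative in $F$. For $f\in\Lambda$, Lemma \ref{lem:ops}(1) gives
\begin{equation}\label{eq:conj}
\pi(f(y))_{\sigma\rho}=\theta_\sigma^{-1}\pi(f(x))_{\sigma\rho}\,\theta_\rho.
\end{equation}

\begin{lemma}\label{lem:adjoint}
For $F\in\cA$ we have $\theta_\sigma h_\sigma^{-1}\pi(F)_{\sigma\rho}=\theta_\rho h_\rho^{-1}\overline{\pi(F^*)_{\rho\sigma}}$.
\end{lemma}

\begin{proof}
The $F$ with this property form a $*$-subalgebra, so we may take $F=e_r(x)$. Let $\rho=\sigma+(\eps_I,\eps_J)\in\cS$; for other $\rho$ both sides vanish. By \eqref{eq:conj} and $\bar e_r=e_{n-r}/e_n$, we must show
\begin{equation}\label{eq:db}
A_{IJ}(\sigma)/h_\sigma=t^{-\binom n2}A_{I^cJ^c}(\rho)/h_\rho.
\end{equation}
Take \eqref{eq:balance} with $y=q^\alpha x$ and divide it by its special case $y=x$, $J=I$. By \eqref{eq:Omega} this gives the identity of rational functions
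\[
H_\alpha(x)\frac{A_{IJ}(x,y)}{A_I(x)}=H_{\alpha+\eps_J-\eps_I}(x')\frac{A_{I^cJ^c}(x',y')}{A_{I^c}(x')},
\]
which may be evaluated at $\sigma$. Calculating $\int e_rp_\mu\bar p_{\mu+\eps_I}\,d\Delta$ in two ways with \eqref{eq:pieri} gives $A_I(x)\|p_{\mu+\eps_I}\|^2=t^{-\binom n2}A_{I^c}(x')\|p_\mu\|^2$ at $\sigma$. The product of the two identities gives \eqref{eq:db}.
\end{proof}

The next proposition expresses the integral \eqref{eq:tr} in terms of the lattice.

\begin{prop}\label{prop:functional}
For all $F\in\cA$ we have $\pi(F)_{oo}=\int\tr F\,d\Delta$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:ops}(2), the matrix $\pi(e_r(x))$ acts on functions of $\mu$ alone with the coefficients of \eqref{eq:pieri}. The indicator function of $o$ is such a function, namely $\int p_\mu\,d\Delta$. Hence for $f\in\Lambda$,
\[
\pi(f(x))_{\sigma o}=\int fp_\mu\,d\Delta,\qquad \pi(f(y))_{o\sigma}=\frac{\theta_\sigma}{h_\sigma}\int f\bar p_\mu\,d\Delta,
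\]
where the second formula follows from the first by Lemma \ref{lem:adjoint}. The elements $F=p_\mu(y)\bar p_\kappa(x)$ span $\cA$. For them, \eqref{eq:sum} gives
\[
\pi(F)_{oo}=\delta_{\mu\kappa}\|p_\mu\|^4\sum_\lambda\frac{\theta_{(\mu,\lambda)}}{h_{(\mu,\lambda)}}=\delta_{\mu\kappa}\|p_\mu\|^2\,\frac{(\tr\tau)(q^\mu t^\delta)}{(\tr\tau)(t^\delta)}.
\]
By Corollary \ref{cor:comm}(3), $\tr\tau$ is a multiple of $g_k$. So the right hand side equals $\int\tr F\,d\Delta$ by \eqref{eq:NS}.
\end{proof}

\begin{theorem}\label{thm:main}
For each $\sigma=(\mu,\lambda)\in\cS$ there is a unique $\Phi_\sigma\in\cA$ with $\Phi_\sigma(o)=1$ and
\begin{equation}\label{eq:eigen}
D_r\Phi_\sigma=e_r(q^\mu t^\delta)\Phi_\sigma,\qquad E_r\Phi_\sigma=e_r(q^\lambda t^\delta)\Phi_\sigma,\qquad 1\le r\le n.
\end{equation}
These functions form a basis of $\cA$. They satisfy $\tr\Phi_\sigma=p_\mu$ and
\begin{align}
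\langle\Phi_\sigma,\Phi_\rho\rangle&=\delta_{\sigma\rho}\,h_\sigma/\theta_\sigma,\label{eq:orthPhi}\\
\Phi_\sigma(\rho)&=\Phi_\rho(\sigma),\label{eq:duality}\\
e_r(x)\,\Phi_\sigma&=\sum_{|I|=|J|=r}A_{IJ}(\sigma)\,\Phi_{\sigma+(\eps_I,\eps_J)}.\label{eq:rec}
\end{align}
More generally, $F\Phi_\sigma=\sum_\rho\pi(F)_{\sigma\rho}\Phi_\rho$ for all $F\in\cA$.
\end{theorem}

We call the $\Phi_\sigma$ spherical functions; Proposition \ref{prop:group} justifies the name.

\begin{proof}
Proposition \ref{prop:functional} and Lemma \ref{lem:adjoint} give
\[
\langle F,G\rangle=\sum_\sigma\frac{h_\sigma}{\theta_\sigma}\,\pi(F)_{o\sigma}\overline{\pi(G)_{o\sigma}}.
\]
So the map $F\mapsto(\pi(F)_{o\sigma})_\sigma$ is injective. A factor $e_r(x)$ or $e_r(y)$ moves $\mu$ and $\lambda$ by vectors $\le\eps_1+\dots+\eps_r$. By Corollary \ref{cor:filt}, the map therefore sends $\cA_{\le\kappa}$ into the vectors supported on $\{\sigma:\mu\le\kappa\}$. It is onto this space, since the dimensions agree.

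Define $\Phi_\sigma$ by $\pi(\Phi_\sigma)_{o\rho}=\delta_{\sigma\rho}$. These functions form a basis with $\Phi_o=1$. They satisfy \eqref{eq:orthPhi}, and the recurrence relations hold because $\pi$ is multiplicative. The $\Phi_\sigma$ with $\mu\le\kappa$ span $\cA_{\le\kappa}$, so $\Phi_\sigma\in\cA_\mu$ by orthogonality. This is the first equation of \eqref{eq:eigen}.

For the second equation we first show that $\tau^{-1}$ is a multiple of $\Phi_{o'}$, where $o'=(-k\eps_n,0)$. Consider
\[
M=\prod_{s=0}^{k-1}\bigl(\bar e_1(y)-q^{-s}\bar e_1(x)\bigr)\in\cA_{\le-k\eps_n}.
\]
Its leading coefficient $\prod_s(q^{-\alpha_n}-q^{-s})$ is nonzero exactly at $\alpha=k\eps_n$, like that of $\tau^{-1}$. By Corollary \ref{cor:comm}(3), $\tau^{-1}$ is a multiple of the projection of $M$ onto $\cA_{-k\eps_n}$. Now $\pi(M)_{o\sigma}$ is a sum over paths from $o$ with $k$ steps of the form $-(\eps_i,\eps_j)$, numbered by $s$. To end with $\mu=-k\eps_n$, all steps must have $i=n$. Suppose $\lambda_n-\mu_n=s$ before step $s$, as is the case for $s=0$. By \eqref{eq:conj} the step with $j=n$ has weight zero, and the other steps raise $\lambda_n-\mu_n$ to $s+1$. So the path ends at $o'$, which proves the claim.

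By the recurrence relation started at $o'$, the space $\tau^{-1}\cA_{\le\kappa}$ lies in the span of the $\Phi_\sigma$ with $\lambda\le\kappa$. The two spaces are equal by the second count in Corollary \ref{cor:filt}. As multiplication by $\tau$ preserves orthogonality, $\tau\Phi_\sigma\in\cA_\lambda$. This is the second equation of \eqref{eq:eigen}.

Thus $\pi(F)\Phi_\rho=F(\rho)\Phi_\rho$. Taking $F=\Phi_\sigma$ and evaluating at $o$ gives $\Phi_\rho(\sigma)=\Phi_\sigma(\rho)\Phi_\rho(o)$. The case $\rho=o$ shows that $\Phi_\sigma(o)=1$, and \eqref{eq:duality} follows. Uniqueness holds because the eigenvalues determine $\sigma$. Finally $\tr\Phi_\sigma$ is a multiple of $p_\mu$, and its value at $t^\delta$ is $1$ by \eqref{eq:sum}.
\end{proof}

\section{The Matrix Orthogonal Polynomials}\label{sec:mvop}

Let $\cB$ be the set of the $N$ partitions $\eta=(\eta_1,\dots,\eta_{n-1})$ with $\eta_1\le k$. Put
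\[
\sigma_\eta=\bigl((\eta,0),(k,\eta)\bigr),\qquad B_\eta=\Phi_{\sigma_\eta}.
\]
Every $\sigma\in\cS$ is uniquely of the form $\sigma_\eta+(d,d)$ with $d\in P^+$, where $\eta_i=\sum_{j>i}(\lambda_j-\mu_j)$. Since
\begin{equation}\label{eq:width}
\lambda_1-\mu_n=k+d_1-d_n,
\end{equation}
the $\sigma_\eta$ are the only elements with $\mu_n\ge0$ and $\lambda_1\le k$. The components of $B_\eta$ are homogeneous polynomials of degree $|\eta|$, and $\theta_{\sigma_\eta}=t^{-|\eta|}$.

\begin{lemma}\label{lem:bottom}
Let $F\in\cA$, and suppose each $F_\alpha$ is a polynomial of degree at most $k-\alpha_i$ in $x_i$, for all $i$. Then $F$ is a linear combination of the $B_\eta$.
\end{lemma}

\begin{proof}
Expand $F$ in the $\Phi_\sigma$. A maximal $\mu$ that occurs is an exponent of $F$, and a maximal $\lambda$ is an exponent of $\tau F$. So $\mu_n\ge0$ and $\lambda_1\le k$ for the maximal ones, and hence for all.
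\end{proof}

Let $z=(z_1,\dots,z_k)$ and $e(u;x)=\prod_i(1+ux_i)$. Define
\begin{equation}\label{eq:G}
G(z)=G(z;x,y)=\frac{\det\bigl(z_a^{b-1}[e(z_a;y)-q^be(z_a;x)]\bigr)_{a,b=1}^k}{(q;q)_k\,\det(z_a^{b-1})_{a,b=1}^k}.
\end{equation}
This is a symmetric polynomial in $z$ with coefficients in $\cA$, and it does not involve $t$. Put $\delta'=(n-2,\dots,0)$ and $r_\eta(z)=P_\eta(t^{\delta'};q,t)\,P_{\eta'}(z;t,q)$. The $r_\eta$, $\eta\in\cB$, form a basis of the symmetric polynomials in $z$ of degree less than $n$ in each variable.

\begin{theorem}\label{thm:bottom}
We have $G(z)=\sum_{\eta\in\cB}r_\eta(z)B_\eta$.
\end{theorem}

\begin{proof}
Column $b$ of the numerator of \eqref{eq:G} lists the values of $\varphi(u^{b-1})$, where $(\varphi f)(u)=f(u)e(u;y)-qf(qu)e(u;x)$. Fix $\alpha$ and $i$, and put $f_0(u)=\prod_{l\ne i}(-ux_l;q)_{\alpha_l}$ and $f_1(u)=\prod_{l\ne i}(1+uy_l)$. Replacing $u^{b-1}$ by $u^{b-1}f_0$ for $b\le\alpha_i$ is a unitriangular change of basis, and
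\[
\varphi(u^{b-1}f_0)=u^{b-1}f_0f_1\cdot\bigl(1-q^b+(q^{\alpha_i}-q^b)ux_i\bigr).
\]
By column operations, starting from $b=\alpha_i$, the first $\alpha_i$ columns become $(1-q^b)u^{b-1}f_0f_1$. They are then free of $x_i$. So $G_\alpha$ has degree at most $k-\alpha_i$ in $x_i$, and
\begin{equation}\label{eq:extreme}
G_{k\eps_i}(z)=\prod_a\prod_{l\ne i}(1+z_ax_l).
\end{equation}
By Lemma \ref{lem:bottom}, $G=\sum_\eta c_\eta(z)B_\eta$ for certain polynomials $c_\eta$.

Let $\phi_\eta=(B_\eta)_{k\eps_n}(x_1,\dots,x_{n-1},0)$. This is a symmetric polynomial with exponents $\le\eta$. Consider the component $\alpha=k\eps_n$ of the eigenvalue equation for $D_1$, and let $x_n\to0$. For $i<n$ we have $A_{ij}=\delta_{ij}A_i(x)$, because $y_i=x_i$. For $j<n$ we have $A_{nj}\to0$, because of the factor $x_n-y_n$. Hence $A_{nn}\to1$ by Lemma \ref{lem:ops}(2). We obtain $(tD'+1)\phi_\eta=(te_1(q^\eta t^{\delta'})+1)\phi_\eta$, where $D'$ is the operator \eqref{eq:macD} for $r=1$ in $n-1$ variables. The eigenvalue $e_1(q^\eta t^{\delta'})$ increases strictly when a box of $\eta$ moves to a higher row. Therefore $\phi_\eta=\gamma_\eta P_\eta(x_1,\dots,x_{n-1})$ for a constant $\gamma_\eta$.

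Now \eqref{eq:extreme} for $i=n$ and the dual Cauchy identity give $\gamma_\eta c_\eta=P_{\eta'}(z;t,q)$. Then \eqref{eq:extreme} for $i=1$ gives $(B_\eta)_{k\eps_1}=\gamma_\eta P_\eta(x_2,\dots,x_n)$. Evaluating at $o$ yields $\gamma_\eta P_\eta(t^{\delta'})=1$.
\end{proof}

Order $\cS$ by comparing both entries with $\le$. Let $d\in P^+$ and $d_{n+1}=0$. By \eqref{eq:rec} and Lemma \ref{lem:lattice}, the product $\prod_re_r(x)^{d_r-d_{r+1}}B_\eta$ is a nonzero multiple of $\Phi_{\sigma_\eta+(d,d)}$ plus lower terms. So the $B_\eta$ form a basis of $\cA$ over the symmetric Laurent polynomials in $x$.

\begin{definition}
The $N\times N$ matrices $Q_d$, $d\in P^+$, and $W$, with entries in $\Lambda$, are defined by
\[
\Phi_{\sigma_\eta+(d,d)}=\sum_{\zeta\in\cB}Q_d(x)_{\eta\zeta}B_\zeta,\qquad W_{\eta\zeta}=t^{-|\zeta|}\tr(B_\eta B_\zeta^*).
\]
\end{definition}

Thus $Q_0$ is the identity, and the rows of the $Q_d$ satisfy \eqref{eq:rec}. By the same triangularity and \eqref{eq:width}, the rows of the $Q_d$ with $d_1-d_n\le m$ form a basis of the row vectors of total degree at most $m$ in $e_1,\dots,e_{n-1}$. Here $e_n^{\pm1}$ is given degree zero.

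\begin{theorem}\label{thm:orth}
The matrix $W$ is positive semidefinite on $\bbT^n$, and
\begin{equation}\label{eq:orthQ}
\int Q_d\,W\,Q_{d'}^*\,d\Delta=\delta_{dd'}\,\diag\bigl(h_{\sigma_\eta+(d,d)}\bigr)_{\eta\in\cB}.
\end{equation}
Its entries are given by
\begin{equation}\label{eq:Wgen}
\sum_{\eta,\zeta}r_\eta(z)W_{\eta\zeta}(x)\,r_\zeta(tz')=\frac{(q;q)_k}{(t^n;q)_k}\sum_{\alpha\in\cI}H_\alpha(x)\,G(z;x,q^\alpha x)\,G(z';q^{-\alpha}/x,1/x).
\end{equation}
\end{theorem}

\begin{proof}
Define $\Theta\Phi_\sigma=\theta_\sigma\Phi_\sigma$ and $(F,F')=\langle F,\Theta F'\rangle$. By \eqref{eq:orthPhi} this is an inner product, with $(\Phi_\sigma,\Phi_\rho)=\delta_{\sigma\rho}h_\sigma$. By \eqref{eq:conj} and the recurrence relations, $\Theta\circ g(x)=g(y)\circ\Theta$ for $g\in\Lambda$. Since $g(y)^*=\bar g(x)$, we find
\begin{equation}\label{eq:second}
\bigl(f(x)B_\eta,g(x)B_\zeta\bigr)=t^{-|\zeta|}\langle f(x)B_\eta,g(y)B_\zeta\rangle=\int f\,W_{\eta\zeta}\,\bar g\,d\Delta.
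\end{equation}
This proves \eqref{eq:orthQ}. It also proves semidefiniteness, because $\Lambda$ is dense in the continuous symmetric functions on $\bbT^n$. Formula \eqref{eq:Wgen} follows from Theorem \ref{thm:bottom}.
\end{proof}

All entries are homogeneous, and $e_nQ_d$ is a multiple of $Q_{d+(1,\dots,1)}$. So for $d_n=d'_n=0$, \eqref{eq:orthQ} also holds on the maximal torus $\bbT_0=\{x\in\bbT^n:e_n(x)=1\}$ of $\SU(n)$, with the normalized measure of density $\Delta$.

\section{The Weight Matrix}\label{sec:weight}

We begin with the expansion of $W$ in Macdonald polynomials. For $n=2$ we have $\cB=\{0,\dots,k\}$. At $x=(e^{i\phi},e^{-i\phi})$ the polynomial $g_d$ is the continuous $q$-ultraspherical polynomial $C_d=C_d(\cos\phi;t|q)$.

\begin{theorem}\label{thm:expansion}
Let $n=2$. On $\bbT_0$ we have
\[
W_{lm}=\sum_{j=\max(0,l+m-k)}^{\min(l,m)}c_j(l,m)\,C_{l+m-2j},
\]
where, with $d=l+m-2j$,
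\begin{multline}\label{eq:coef}
c_j(l,m)=\frac{(q;q)_l(q;q)_m}{(q^{-k};q)_l(q^{-k};q)_m}\,\frac{(1-tq^d)(q;q)_d}{(1-t)(t^2;q)_d}\\
\times\frac{(t;q)_{l-j}(t;q)_{m-j}}{(q;q)_{l-j}(q;q)_{m-j}}\,\frac{(q^{-k};q)_{d+j}(q^{-k}/t;q)_j}{(tq;q)_{d+j}(q;q)_j}.
\end{multline}
All these coefficients are positive.
\end{theorem}

The proof is given in Appendix \ref{app:exp}. In higher rank the expansion contains the Littlewood--Richardson coefficients, defined by $P_\kappa P_\eta=\sum_\zeta f^\zeta_{\kappa\eta}P_\zeta$.

\begin{prop}\label{prop:LR}
Let $\eta,\zeta\in\cB$ and let $\kappa$ be a partition with fewer than $n$ parts. Then
\[
\int P_\kappa W_{\eta\zeta}\,d\Delta=h_{\sigma_\zeta}\frac{b_\zeta}{b_\eta}f^\zeta_{\kappa\eta},\qquad b_\eta=P_\eta(t^{\delta'})\prod_{(i,j)\in\eta}t\,\frac{1-q^{k-j+1}t^{i-1}}{1-q^{k-j+1}t^{i}}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:second} the integral is $h_{\sigma_\zeta}\pi(P_\kappa(x))_{\sigma_\eta\sigma_\zeta}$. Write $P_\kappa$ as a polynomial in $e_1,\dots,e_n$. The steps in \eqref{eq:rec} never decrease $\mu_n$ or $\lambda_1$. So only paths with $\mu_n=0$ and $\lambda_1=k$ throughout contribute, and their steps have $n\notin I$ and $J=I+1$. At $\sigma_\eta$ we have $ty_{i+1}=x_i$, and \eqref{eq:A} reduces to
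\[
A_{I,I+1}(\sigma_\eta)=A_I(q^\eta t^{\delta'})\prod_{i\in I}t\,\frac{1-q^{k-\eta_i}t^{i-1}}{1-q^{k-\eta_i}t^i}.
\]
The first factor is the coefficient of \eqref{eq:pieri} in $n-1$ variables. The second factor telescopes along the path.
\end{proof}

\begin{theorem}\label{thm:det}
The determinant of the weight is
\[
\det W=\prod_{\eta\in\cB}\frac{t^{-|\eta|}}{P_\eta(t^{\delta'})^2}\ \prod_{\alpha\in\cI}\frac{\prod_i(q;q)_{\alpha_i}\prod_{i,j}(tx_i/x_j;q)_{\alpha_i}}{(q;q)_k\,(t^n;q)_k}.
\]
In particular $W$ is positive definite at every point of $\bbT^n$.
\end{theorem}

\begin{proof}
Let $G_\eta=P_\eta(t^{\delta'})B_\eta$, the coefficient of $P_{\eta'}(z;t,q)$ in $G(z)$, and let $V_{\eta\zeta}=\tr(G_\eta G_\zeta^*)$. Both extend continuously to $t=0$, and we write $V^0$ for the value of $V$ there. The function $G(z)$ is free of $t$, and the $P_{\eta'}$ are unitriangular in the monomial basis. So the determinants of $((G_\eta)_\alpha)$ and $((G_\zeta^*)_\alpha)$ are free of $t$. By \eqref{eq:tr},
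\begin{equation}\label{eq:detV}
\det V=\det V^0\,\prod_\alpha\frac{\prod_{i,j}(tx_i/x_j;q)_{\alpha_i}}{(t^n;q)_k}.
\end{equation}

At $x_i=0$, the function $(G_\zeta^*)_\alpha$ has a pole of order at most $k-\alpha_i$, while $H_\alpha|_{t=0}$ vanishes to order $k-\alpha_i$. So the Laurent polynomial $V^0_{\eta\zeta}$ is a polynomial. It is homogeneous of degree $|\eta|-|\zeta|$. Hence $V^0$ is block triangular with constant diagonal blocks. These blocks are equal to their integrals. By \eqref{eq:orthQ} they are diagonal, with entries $\lim_{t\to0}t^{|\eta|}P_\eta(t^{\delta'})^2h_{\sigma_\eta}$.

Write $\sigma_\eta=(\mu,\mu+\beta)$, so that $\beta_i=\mu_{i-1}-\mu_i$ for $i\ge2$. By \eqref{eq:norm},
\[
\frac{P_\eta(t^{\delta'})}{P_\mu(t^\delta)}\to1,\qquad\|P_\mu\|^2\to\prod_{i\ge2}(q;q)_{\beta_i},\qquad g_k(t^\delta)\to\frac1{(q;q)_k}.
\]
In $H_\beta(q^\mu t^\delta)$ the first quotient tends to $\prod_iq^{(i-1)\beta_i}$. The factor $(i,j)$ tends to $1$ for $j>i$ and to $1/(q;q)_{\beta_i}$ for $j=i$. It is asymptotic to $(t/q)^{\beta_i}(q;q)_{\beta_i}$ for $j=i-1$ and to $(t/q)^{\beta_i}$ for $j<i-1$. As $\sum_i(i-1)\beta_i=|\eta|$, we get $H_\beta(q^\mu t^\delta)\sim t^{|\eta|}/(q;q)_{\beta_1}$. By \eqref{eq:h}, the limit is $\prod_i(q;q)_{\beta_i}/(q;q)_k$. Since $\eta\mapsto\beta$ is a bijection $\cB\to\cI$, the theorem follows from \eqref{eq:detV}.
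\end{proof}

The weight \emph{reduces} if $W=M\,\diag(W_1,W_2)M^*$ on $\bbT_0$ for a constant matrix $M$. In that case the nonscalar idempotent $T=M\,\diag(1,0)M^{-1}$ satisfies
\begin{equation}\label{eq:T}
TW(x)=W(x)T^*\qquad\text{for all }x\in\bbT_0,
\end{equation}
see \cite{TZ}, \cite{KR}. So the solutions of \eqref{eq:T} control all reductions, unitary or not.

\begin{theorem}\label{thm:irr}
For $n\ge3$ every solution of \eqref{eq:T} is a real scalar, so $W$ is irreducible. For $n=2$ the solutions for the rescaled weight $\widehat W_{lm}=t^{(l+m)/2}W_{lm}$ are the real combinations of the identity and $\mathsf J=(\delta_{l+m,k})_{l,m}$. So in this case $W$ splits into exactly two irreducible blocks.
\end{theorem}

\begin{proof}
Let $n\geq3$ and put $v(u)=(1,u,\dots,u^{n-1})\in\bbC^n$. Identify the row vectors with $S^k(\bbC^n)$ in such a way that $r(z)=(r_\eta(z))_\eta$ corresponds to the product $v(z_1)\cdots v(z_k)$. We claim that
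\begin{equation}\label{eq:kernel}
r(z)W(x)=0\qquad\text{if } x_2=tx_1\text{ and }z_1=-1/x_1.
\end{equation}
By continuity we may take $t$ and the remaining variables generic, so that the $H_\alpha$ are regular. Consider \eqref{eq:Wgen}. If $\alpha_1>0$, then $H_\alpha$ contains the factor $1-tx_1/x_2=0$. If $\alpha_1=0$, then the first row of the numerator of \eqref{eq:G} vanishes. This proves the claim.

So for $x_2=tx_1$ the left kernel of $W(x)$ contains $v(-1/x_1)S^{k-1}(\bbC^n)$. Take a generic complex point with $x_2=tx_1$ and $e_n(x)=1$. By Theorem \ref{thm:det}, $\det W$ vanishes there to order
\[
|\{\alpha\in\cI:\alpha_1>0\}|=\dim S^{k-1}(\bbC^n).
\]
This order bounds the dimension of the kernel, so the inclusion is an equality. Equation \eqref{eq:T} extends to such points, and it shows that $T$ preserves the left kernel. Since $n\ge3$, all but finitely many values of $x_1$ occur.

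Thus $T$ preserves $v(u)S^{k-1}(\bbC^n)$ for generic $u$. By unique factorization, the intersection of these spaces for $k$ distinct values $u=z_1,\dots,z_k$ is the line through $r(z)$. So $r(z)$ is an eigenvector of $T$ for a Zariski dense set of $z$. There are finitely many eigenspaces and $\bbC^k$ is irreducible, so one eigenspace contains all $r(z)$. These vectors span, and $T$ is a scalar. It is real by \eqref{eq:T}.

Let $n=2$. By \eqref{eq:J} below, $\widehat W$ commutes with $\mathsf J$. Write $\widehat W=\sum_dZ_dC_d$. By Theorem \ref{thm:expansion}, $Z_0$ is diagonal and positive, $Z_1$ is tridiagonal with nonzero entries next to the diagonal, and $Z_k$ is antidiagonal. A solution $T$ commutes with every $Z_dZ_0^{-1}$. By \eqref{eq:coef}, the matrix $(Z_kZ_0^{-1})^2$ is diagonal, and up to a common factor its entries are
\[
\bigl(q^{l(k-l)}(t;q)_l(t;q)_{k-l}(tq;q)_l(tq;q)_{k-l}\bigr)^2,\qquad0\le l\le k.
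\]
They are strictly smaller for $0<l<k$ than for $l=0,k$. So $T$ maps the basis vector with index $0$ into the span of those with indices $0$ and $k$. That vector is cyclic for $Z_1Z_0^{-1}$. Hence $T=c+c'\mathsf J$, and $c,c'$ are real by \eqref{eq:T}.
\end{proof}

\section{The Limit $q\to1$ and Differential Operators}\label{sec:limit}

Fix $\nu>0$, put $t=q^\nu$ and let $q\uparrow1$. The $P_\mu$ tend to the Jack polynomials \cite[VI.10]{Mac}. Hence, as a functional on $\Lambda$, $d\Delta$ tends to the normalized measure with density $\prod_{i<j}|x_i-x_j|^{2\nu}$. Put $\vartheta_i=x_i\partial/\partial x_i$, $c(\mu)=\sum_i\mu_i\bigl(\frac12\mu_i+\nu(n-i)\bigr)$ and
\begin{multline*}
(LF)_\alpha=\Bigl(\frac12\sum_i\vartheta_i^2+\nu\sum_{i\ne j}\frac{x_i}{x_i-x_j}\vartheta_i\Bigr)F_\alpha\\
+\sum_{i\ne j}\frac{\alpha_i(\alpha_j+\nu)x_ix_j}{(x_i-x_j)^2}\bigl(F_{\alpha-\eps_i+\eps_j}-F_\alpha\bigr).
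\end{multline*}

\begin{theorem}\label{thm:limit}
The limits of $\Phi_\sigma$, $Q_d$, $W$, $h_\sigma$ and $A_{IJ}(\sigma)$ exist, and we denote them by the same symbols. They satisfy \eqref{eq:rec}, \eqref{eq:orthQ} and Theorem \ref{thm:irr}. On $\bbT^n$,
\begin{align*}
W_{\eta\zeta}&=\frac{k!}{(n\nu)_k}\sum_\alpha\prod_i\frac{(\nu)_{\alpha_i}}{\alpha_i!}\,(B_\eta)_\alpha\overline{(B_\zeta)_\alpha},\\
\det W&=\prod_\eta P_\eta(1^{n-1})^{-2}\prod_\alpha\frac{\prod_i\alpha_i!\,(\nu)_{\alpha_i}}{k!\,(n\nu)_k}\prod_{i<j}|x_i-x_j|^{2\binom{n+k-1}n}.
\end{align*}
Moreover $L\Phi_\sigma=c(\mu)\Phi_\sigma$ and $\tau^{-1}L\tau\,\Phi_\sigma=c(\lambda)\Phi_\sigma$, where now $\tau_\alpha=x^\alpha$. The difference of these two operators has order one.
\end{theorem}

\begin{proof}
In \eqref{eq:G}, the quotient $[e(z_a;y)-q^be(z_a;x)]/(1-q^b)$ tends to $(1-b^{-1}\sum_i\alpha_i\vartheta_i)e(z_a;x)$. So the $B_\eta$ converge, by Theorem \ref{thm:bottom}. Up to powers of $q$, the numbers $h_\sigma$ and the nonzero $A_{IJ}(\sigma)$ are products of quotients $(1-q^a)/(1-q^b)$ with fixed $a,b\neq0$. So they have nonzero limits. The triangular recurrence then shows that the $Q_d$ and $\Phi_\sigma$ converge.

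For distinct $x_i$ we have $H_\alpha\to\prod_i(\nu)_{\alpha_i}/\alpha_i!$. The entries of $W$ stay in a fixed finite-dimensional space by Corollary \ref{cor:comm}(3), so they converge coefficientwise. The identities \eqref{eq:rec} and \eqref{eq:orthQ}, and Theorem \ref{thm:det}, now pass to the limit.

Let $\hbar=\log q$. For $i\ne j$,
\[
A_{ij}(x,q^\alpha x)=\hbar^2\frac{\alpha_i(\alpha_j+\nu)x_ix_j}{(x_i-x_j)^2}+O(\hbar^3).
\]
With Lemma \ref{lem:ops}(2) this gives $D_1=e_1(t^\delta)+\hbar\sum_i\vartheta_i+\hbar^2L+O(\hbar^3)$. The eigenvalue is $e_1(t^\delta)+\hbar|\mu|+\hbar^2c(\mu)+O(\hbar^3)$, and $\Phi_\sigma$ is homogeneous of degree $|\mu|$. This gives the first differential equation, and the same argument applied to $\tau\Phi_\sigma$ gives the second.

It remains to prove Theorem \ref{thm:irr} in the limit. For $n=2$ the proof is unchanged, since $(\nu)_l(\nu)_{k-l}<(\nu)_k$ for $0<l<k$. For $n\ge3$, \eqref{eq:kernel} holds with $t=1$, but the kernel needs a different bound. Take $x\in\bbT_0$ with $x_1=x_2$ and $x_2,\dots,x_n$ distinct. By the formula for $W$, its rank is the dimension of the span of the polynomials $G_\alpha(z)$. For $\alpha_1=0$, $G_\alpha(z)$ is $\prod_a(1+z_ax_1)$ times the corresponding function of $x_2,\dots,x_n$. These functions are linearly independent by the determinant formula for $n-1$. So the kernel has dimension at most $\dim S^{k-1}(\bbC^n)$. Infinitely many values of $x_1$ occur, and the proof ends as before.
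\end{proof}

Let $(\pi_\mu,V_\mu)$ be the irreducible representation of $\U(n)$ of highest weight $\mu$. By the Pieri rule, $S^k(\bbC^n)$ occurs in $V_\mu^*\otimes V_\lambda$ exactly when $(\mu,\lambda)\in\cS$, and then once. Let $\iota$ be an isometric equivariant embedding.

\begin{prop}\label{prop:group}
For $\nu=1$, the vector $\Phi_\sigma(x)$ is the diagonal of the spherical function $S(g)=\iota^*(\pi_\mu^*(g^{-1})\otimes1)\iota$ at $g=\diag(x)$.
\end{prop}

\begin{proof}
The function $S$ is equivariant under conjugation, and its entries are matrix coefficients of $V_\mu$. The function $\pi_{k\eps_1}(g)S(g)=\iota^*(1\otimes\pi_\lambda(g))\iota$ has the same properties for $V_\lambda$. On such functions the radial part of the Casimir operator is
\[
\sum_i\vartheta_i^2+\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(\vartheta_i-\vartheta_j)-\sum_{i\ne j}\frac{x_ix_j}{(x_i-x_j)^2}\,\mathrm{ad}(E_{ij})\,\mathrm{ad}(E_{ji}),
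\]
where the $E_{ij}$ are the matrix units. This equals $2L-(n-1)\sum_i\vartheta_i$. So the diagonal of $S$, like $\Phi_\sigma$, is a solution $F$ of the two differential equations of Theorem \ref{thm:limit} for which the exponents of $F$ are weights of $V_\mu$ and those of $\tau F$ are weights of $V_\lambda$.

Let $F\ne0$ be such a solution. Both operators are triangular as in Lemma \ref{lem:ops}(3), and $c(\gamma)<c(\mu)$ for every weight $\gamma\ne\mu$ of $V_\mu$. So $\mu$ is an exponent of $F$. If $\alpha$ is maximal such that $x^\mu$ occurs in $F_\alpha$, then $c(\mu+\alpha)=c(\lambda)$, whence $\alpha=\lambda-\mu$. Thus the coefficient of $x^\mu$ in $F_{\lambda-\mu}$ is nonzero, and the solution space is one-dimensional. Both solutions have $F_{k\eps_1}(1,\dots,1)=1$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The case $n=2$; weights of dimension $k+1$}
Put $k=2\ell$ and $t=q^\nu$, and let $q\uparrow1$ in \eqref{eq:coef}. The limit of $(k+\nu)c_j(l,m)$ is the coefficient $\alpha_j^{(\nu)}$ that defines the weight in \cite[Def.~2.1]{KRR}. For $\nu=1$ it equals
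\[
\frac{2\ell+1}{l+1}\,\frac{(2\ell-m)!\,m!}{(2\ell)!}\,(-1)^{m-j}\frac{(l-2\ell)_{m-j}}{(l+2)_{m-j}}\,\frac{(2\ell+2-j)_j}{j!},
\]
which is the coefficient of \cite[Thm.~5.4]{KvPR1} with the matrix indices shifted by $\ell$. For $t=q<1$, Theorem \ref{thm:expansion} is an expansion in Chebyshev polynomials, to be compared with \cite{AKR}.

\subsection{The case $k=1$; weights of dimension $n$}
Here $\cB=\{(1^r):0\le r<n\}$, and $G_{\eps_i}(z)=\prod_{l\ne i}(1+zx_l)$. Use the partial fraction expansion
\[
\prod_j\frac{tu-x_j}{u-x_j}=1+(t-1)\sum_iA_i(x)\frac u{u-x_i}
\]
at $u=-1/z$ and $u=-z'$ to sum \eqref{eq:Wgen}. The result is
\[
W_{rs}=\frac1{e_r(t^{\delta'})\,e_s(t^{\delta'})}\sum_{j=0}^{\min(r,s)}t^{-j}\,\frac{1-t^{n-r-s+2j}}{1-t^n}\,e_{r-j}\,\bar e_{s-j}.
\]

\appendix

\section{Proof of the expansion formula}\label{app:exp}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Put $a=q^{-k}$, and define
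\[
u_m=(-a/t)^me_m(w),\qquad v_l=(-1/q)^le_l(1/w),\qquad s_{m,l}=\tr(u_mv_l).
\]
These vanish for indices outside $\{0,\dots,k\}$. By Lemma \ref{lem:bottom} and homogeneity, $e_2(x)^lv_l$ is a multiple of $B_l$. By the $q$-binomial theorem its value at $o$ is $(a;q)_l/(q;q)_l$. From now on let $e_2(x)=1$, so that $e_2(y)=1/a$. The involution replaces the list $w$ by $1/(qw)$. Hence
\begin{equation}\label{eq:Ws}
W_{lm}=\frac{(q;q)_l(q;q)_m}{(a;q)_l(a;q)_m}\,s_{m,l}.
\end{equation}
The matrix $W$ is real and Hermitian on $\bbT_0$, so $s_{m,l}=s_{l,m}$. From $e_m(w)=\tau e_{k-m}(1/w)$ and $(a;q)_l=(-a)^lq^{\binom l2}(q;q)_k/(q;q)_{k-l}$ we also obtain
\begin{equation}\label{eq:J}
W_{k-l,k-m}=t^{l+m-k}W_{lm}.
\end{equation}
Since $W_{m0}=\tr B_m=p_{(m,0)}$, we have
\begin{equation}\label{eq:init}
s_{m,0}=\frac{(a;q)_m}{(t^2;q)_m}C_m.
\end{equation}

Put $X=e_1(x)$ and $Y=e_1(y)$. Comparing coefficients in the identity $e(qu;w)e(u;x)=e(u;w)e(u;y)$ gives
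\begin{align*}
a(Y-q^mX)u_m&=t(1-q^{m+1})u_{m+1}+(a/t)(1-aq^{m-1})u_{m-1},\\
(X-aq^lY)v_l&=(1-q^{l+1})v_{l+1}+(1-aq^{l-1})v_{l-1}.
\end{align*}
Multiply the first equation by $q^lv_l$ and the second by $u_m$, add, and apply $\tr$. The left hand side becomes $(1-aq^{l+m})Xs_{m,l}$, which is symmetric in $l$ and $m$. So the right hand side is symmetric too, that is,
\begin{multline}\label{eq:four}
(1-tq^l)(1-q^{m+1})s_{m+1,l}+(1-aq^l/t)(1-aq^{m-1})s_{m-1,l}\\
=(1-tq^m)(1-q^{l+1})s_{m,l+1}+(1-aq^m/t)(1-aq^{l-1})s_{m,l-1}.
\end{multline}
Equations \eqref{eq:init} and \eqref{eq:four} determine all $s_{m,l}$ by induction on $l$.

Fix $d$. By \eqref{eq:Ws}, the theorem asserts that the coefficient of $C_d$ in $s_{i+j,\,d-i+j}$ is
\[
\frac{(1-tq^d)(q;q)_d}{(1-t)(t^2;q)_d}\,U_iV_j,\quad U_i=\frac{(t;q)_i(t;q)_{d-i}}{(q;q)_i(q;q)_{d-i}},\quad V_j=\frac{(a;q)_{d+j}(a/t;q)_j}{(tq;q)_{d+j}(q;q)_j},
\]
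where $U_i=0$ unless $0\le i\le d$, and $V_j=0$ for $j<0$. This agrees with \eqref{eq:init}. For $m=i+j-1$ and $l=d-i+j$, equation \eqref{eq:four} becomes
\begin{equation}\label{eq:check}
V_j\,\psi(q^j)=V_{j-1}\,\psi(aq^{j-1}/t),
\end{equation}
where
\[
\psi(u)=(1-utq^{d-i})(1-uq^i)U_i-(1-utq^{i-1})(1-uq^{d-i+1})U_{i-1}.
\]
We have $\psi(1)=0$, and the coefficient of $u^2$ is $tq^d\psi(0)$. So $\psi(u)=\psi(0)(1-u)(1-utq^d)$, and \eqref{eq:check} follows from the definition of $V_j$.

In the stated range of $j$, the numerator and the denominator of \eqref{eq:coef} each contain $l+m$ negative factors, and no factor vanishes. So the coefficients are positive.
\end{proof}

\section{Proof of the symmetry for the difference operators}\label{app:sym}

\begin{proof}[Proof of Proposition \ref{prop:sym}]
With $u=1/x$, we can write \eqref{eq:A} as
\[
A_{IJ}=t^{\binom r2}\,\frac{\prod_{i\in I,\,l\notin J}(1-u_iy_l)\prod_{j\in J,\,l\notin I}(1-tu_ly_j)}{\prod_{i\in I,\,l\notin I}(u_i-u_l)\prod_{j\in J,\,l\notin J}(y_j-y_l)}.
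\]
The function $A_{JI}(1/y,1/x)$ is the same expression with the factor $t$ moved from the second product of the numerator to the first. So is $t^{\binom r2-\binom{n-r}2}A_{I^cJ^c}(x,y)$. This gives the second equality in \eqref{eq:balance}.

The quotient of $a_\delta(u)a_\delta(y)$ by the denominator of $A_{IJ}$ is a polynomial, and it is unchanged by $(x,y)\mapsto(x',y')$. The shift multiplies $u_iy_j$ by $q$ if $j\in J$ and $i\notin I$, divides it by $q$ if $i\in I$ and $j\notin J$, and fixes it otherwise. The function $R(s)=(qs;q)_\infty/(ts;q)_\infty$ satisfies $(1-ts)R(s)=(1-qs)R(qs)$. Applying this to each $s=u_iy_j$ gives the first equality in \eqref{eq:balance}.

Now write $\langle D_rF,G\rangle$ and $\langle F,D_rG\rangle$ as integrals over the tori $\bbT_\alpha$. Both are sums over the triples $(\alpha,I,J)$ for which $\alpha$ and $\alpha'=\alpha+\eps_J-\eps_I$ lie in $\cI$. By \eqref{eq:balance}, corresponding terms have the same integrand
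\[
\Omega(x,y)A_{IJ}(x,y)F(x',y')G^*(x,y),\qquad y=q^\alpha x.
\]
The contour is $x\in\bbT_\alpha$ in the first sum and $x'\in\bbT_{\alpha'}$ in the second.

The denominator of $A_{IJ}$ cancels against $\Omega$, and its numerator removes the pole at $tu_iy_j=1$ for $j\in J$, $i\notin I$. Put $c_{ij}=1$ for these pairs and $c_{ij}=0$ otherwise. The integrand is then holomorphic near the logarithmically convex region where all $q^{c_{ij}}|y_j/x_i|\le1$. Since $q^{c_{ij}}|y_j/x_i|$ is at most $|y_j/x_i|$ and at most $|y_j'/x_i'|$, this region contains both contours. So the integrals agree, and $D_r$ is symmetric. The operator $E_r=\tau^{-1}D_r\tau$ is symmetric because multiplication by $q^{k/2}\tau$ is unitary.
\end{proof}

\end{document}
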